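\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{CorB}{Corollary B}
\newtheorem*{ThC}{Theorem C}
\newtheorem*{ThD}{Theorem D}
\newtheorem*{CorE}{Corollary E}
\newtheorem*{CorF}{Corollary F}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ee}{\mathrm{e}}
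\newcommand{\vep}{\varepsilon}
\newcommand{\plim}{\mathop{p\,\text{-}\!\lim}}

\begin{document}
\title{Limits of polynomial unitary actions of abelian groups along idempotent ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be an idempotent ultrafilter on a countable abelian group $H$, and let $U$ be a polynomial map from $H$ into an abelian group of unitary operators, with $U(0)=Id$. For $H=\Z$ the limit $\plim_hU(h)$ is an orthogonal projection. For other groups it can even be negative. We determine these limits for all groups and all degrees.
\begin{itemize}
\item The Hilbert space splits into countably many invariant subspaces on each of which the limit is a scalar. This holds simultaneously for any finitely generated group of polynomial maps.
\item The scalars that occur are exactly the means of polynomial phases, trivial at $0$, on finite abelian groups.
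\end{itemize}
As a consequence, the ${\rm IP}^\ast$ polynomial Khintchine theorem holds on $H$ if and only if $H$ has finite torsion-free rank and $H/\ell H$ is finite for every prime $\ell$. For Gaussian systems we obtain polynomial recurrence on every $H$ and in every degree.
\end{abstract}

\tableofcontents

\section*{Introduction}

The aim of this paper is to describe the limits of polynomial families of commuting unitary operators along idempotent ultrafilters, with no restriction on the group or on the degree. The model for such a description is the following theorem.

\begin{Th}[\cite{BFM}, \cite{Be}]\label{proj}
Let $U$ be a unitary operator, let $P\in\Z[x]$ satisfy $P(0)=0$, and let $p\in\beta\N$ be an idempotent. Then the weak limit $\plim_nU^{P(n)}$ is an orthogonal projection.
\end{Th}

For the Koopman operator of a measure-preserving transformation $T$ this gives the polynomial Khintchine theorem: the set of $n$ with $\mu(A\cap T^{-P(n)}A)>\mu(A)^2-\vep$ is ${\rm IP}^\ast$, that is, it belongs to every idempotent. Bergelson, Kasjan and Lema\'nczyk \cite{BKL} sharpened Theorem~\ref{proj} to a decomposition. They showed that the space splits into countably many invariant subspaces on which every limit with $\deg P\le N$ is $0$ or $Id$, and they determined which patterns of $0$ and $Id$ are possible.

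The natural setting for these questions is wider. A map $\Phi$ between abelian groups is a \emph{polynomial of degree at most $d$} if any $d+1$ difference operators $\Delta_h\Phi(x)=\Phi(x+h)-\Phi(x)$, applied in succession, annihilate it. Throughout, $H$ is a countable abelian group. A \emph{polynomial unitary action} of $H$ is a polynomial map $U$ from $H$ into an abelian group of unitary operators on a separable Hilbert space $\ch$, with $U(0)=Id$. Polynomial measure-preserving actions are defined in the same way.\footnote{This covers the VIP-systems of \cite{BFM}. A VIP-system of degree $d$ has the form $V_\alpha=\prod_{J\subset\alpha,\,1\le|J|\le d}C_J$, so it is the restriction to $0$--$1$ vectors of the polynomial $h\mapsto\prod_JC_J^{\prod_{j\in J}h_j}$ on $\Z^{(\N)}$. Its IP-limits are limits along idempotents.}

The proofs of Theorem~\ref{proj} and of its extensions in \cite{BFM}, \cite{BHM} rely on finite generation, and an example in \cite{BFM} shows that without it the limit need not be a projection. Bergelson and McCutcheon \cite{BM} conjectured that its real part is nevertheless nonnegative. Zelada \cite{Ze} recently disproved this. He also showed that the real part is at least $-1+\vep_d$, where $\vep_d>0$ depends on the degree. As far as we know, nothing more was known about the limit in general.

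Here is an example of the same kind as Zelada's. Let $z_1,z_2,\ldots$ be independent uniform elements of $\F_4$, let $\mathcal N:\F_4\to\F_2$ be the norm, and for $h\in\Z^{(\N)}$ let $U(h)$ be multiplication by $(-1)^{\mathcal N(\sum h_iz_i)}$. Along finite sums of basis vectors $U(h)$ tends to $-\frac12Id$, because $-\frac12$ is the mean of $(-1)^{\mathcal N}$ over $\F_4$. Our main theorem says that every limit is built from examples of this type.

Write $\T=\R/\Z$ and $\ee(t)=e^{2\pi it}$, and let $\lambda_K$ be the Haar measure of a compact group $K$. We call a probability measure $\nu$ on $\T^r$ \emph{arithmetic} if
\begin{equation}\label{arith}
\nu=\lambda_S*\Phi_*\lambda_K,
\end{equation}
where $S\subset\T^r$ is a subtorus, $K$ is a finite abelian group, and $\Phi:K\to\T^r$ is a polynomial with $\Phi(0)=0$. There are only countably many such measures. For $k\in\Z^r$ we put $\widehat\nu(k)=\int\ee(k\cdot t)\,d\nu(t)$.

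\begin{ThA}
Let $p\in\beta H$ be an idempotent, and let $U_1,\ldots,U_r$ be polynomial unitary actions of $H$ on $\ch$, of degree at most $d$, all of whose values commute. There is a unique orthogonal decomposition $\ch=\bigoplus_\nu\ch_\nu$ into closed invariant subspaces, indexed by the arithmetic measures on $\T^r$, such that
$$
\plim_hU_1(h)^{k_1}\cdots U_r(h)^{k_r}=\widehat\nu(k)\,Id\quad\text{on }\ch_\nu,\qquad k\in\Z^r.
$$
If $\ch_\nu\ne\{0\}$, then for each $k$ either $\widehat\nu(k)=1$ or $|\widehat\nu(k)|\le1-8^{-d}$.
\end{ThA}

On $\T$ an arithmetic measure is either Haar measure or is carried by a finite subgroup. So the case $r=1$ gives the following at once.

\begin{CorB}
Let $U$ be a polynomial unitary action and $p$ an idempotent. Then $\plim_hU(h)$ has an orthonormal basis of eigenvectors, and its eigenvalues are rational averages of roots of unity. It vanishes on the orthogonal complement of
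$$
\ch_{per}=\overline{\{f\in\ch:\ \plim_hU(h)^mf=f\ \text{for some }m\ge1\}}.
$$
As $m\to\infty$, the operators $\plim_hU(h)^{m!}$ converge strongly to the projection onto $\ch_{per}$.
\end{CorB}

The list of measures in Theorem~A cannot be shortened.

\begin{ThC}
For every arithmetic measure \eqref{arith} there are an idempotent on $H=\Z^{(\N)}$ and actions of degree at most $\max(1,\deg\Phi)$ with $\ch=\ch_\nu\neq\{0\}$. In degree two, the possible nonzero eigenvalues of $\plim_hU(h)$ are exactly the nonzero Gauss sums $|K|^{-1}\sum_{x\in K}\ee(\Phi(x))$ with $K$ finite abelian, $\deg\Phi\le2$ and $\Phi(0)=0$.
\end{ThC}

We can then decide on which groups the classical theory survives.

\begin{ThD}
The following conditions on $H$ are equivalent.
\begin{itemize}
\item[(i)] For every polynomial unitary action $U$ of $H$ and every idempotent $p$, the operator $\plim_hU(h)$ is an orthogonal projection.
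\item[(ii)] For every polynomial measure-preserving action $T$ of $H$, every measurable set $A$ and every $\vep>0$, the set $\{h:\mu(A\cap T_h^{-1}A)>\mu(A)^2-\vep\}$ is ${\rm IP}^\ast$.
\item[(iii)] $H$ has finite torsion-free rank and $H/\ell H$ is finite for every prime $\ell$.
\end{itemize}
\end{ThD}

For $H=\Z$, Theorems~A and~D together give back the existence of the decomposition in \cite{BKL}. Over any countable field, Bergelson and Robertson \cite{BR} proved that the sets in~(ii) given by ordinary polynomials are ${\rm IP}^\ast$ up to a set of density zero. The next result shows when the exceptional set is needed.

\begin{CorE}
Let $F$ be a countably infinite field of characteristic different from~$2$. The sets $\{x\in F:\mu(A\cap T_{x^2}^{-1}A)>\mu(A)^2-\vep\}$ are ${\rm IP}^\ast$ for all measure-preserving actions of $(F,+)$, all $A$ and all $\vep>0$ if and only if $F$ is a number field.
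\end{CorE}

When (ii) fails, one still expects $\plim_h\mu(A\cap T_h^{-1}A)>0$ whenever $\mu(A)>0$. This would follow from the density polynomial Hales--Jewett conjecture of \cite{Be}; see \cite{Ze} and \cite{Fa}. We do not prove it for general systems. We do prove it for Gaussian systems, which are the ones we use to disprove~(ii).

\begin{CorF}
Let $T$ be the Gaussian action induced by a polynomial action of $H$ of degree at most $d$ by orthogonal operators. Then, for every idempotent $p$ and every measurable set $A$,
$$
\plim_h\mu(A\cap T_h^{-1}A)\ge\mu(A)^{2\cdot8^d}.
$$
\end{CorF}

The strategy is as follows. Iterated $p$-limits attach to almost every point of the spectrum a random polynomial function on finite sets, whose law is invariant under merging ordered blocks. The key step is to show that its values at distinct sets are pairwise independent (Proposition~\ref{pair}). It follows that a polynomial with nonzero mean is a function of its own derivatives. This use of derivatives is due to Bogdanov and Viola \cite{BV}, and it underlies the theorems on bias and rank over finite fields in \cite{GT}, \cite{KL} and, for restricted alphabets, \cite{GK}. We deduce that such a polynomial has finite order and that its primary components are independent. Each primary component can be transferred to a vector space over a finite field. There we quote the regularity lemma that comes from the work of Tao and Ziegler \cite{TZ}, which is the one deep result used in the proof of Theorem~A.

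Section~\ref{s1} sets up the random polynomials. Section~\ref{s2} proves Theorem~A. Section~\ref{s3} contains the proofs of Theorems~C and~D and of Corollaries~E and~F.

\section{Ultrafilters, $p$-limits and random polynomials}\label{s1}

\subsection{Idempotents and polynomial maps}

We use three standard facts, for which see \cite{HS}. If $p$ is an idempotent and $x$ maps $H$ into a compact Hausdorff space, then
\begin{equation}\label{idem}
\plim_hx(h)=\plim_{h_1}\plim_{h_2}x(h_1+h_2).
\end{equation}
Every subgroup of finite index belongs to $p$. Finally, write $h_J=\sum_{j\in J}h_j$. For any sequence $(h_i)$ in $H$, some idempotent contains all the sets $\{h_J:J\ne\emptyset,\ \min J\ge n\}$, $n\ge1$. We call it an idempotent \emph{attached to} $(h_i)$.

Let $\fa$ be the augmentation ideal of $\Z[H]$. A map on $H$ is a polynomial of degree at most $d$ exactly when its linear extension vanishes on $\fa^{d+1}$, and $\fa^j/\fa^{j+1}$ is a quotient of $H^{\otimes j}$. In particular a polynomial on a finite group that vanishes at $0$ takes torsion values, which is why there are countably many arithmetic measures. If $H$ is a finite $\ell$-group, then $\fa$ is nilpotent modulo $\ell^a$. So every map from $H$ to a group of exponent $\ell^a$ is a polynomial, of degree bounded in terms of $H$ and $a$.

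\subsection{Random polynomials on finite sets}

Let $K$ be a compact metrizable abelian group and $I$ an open interval of $\Q$. A function $\Theta$ from the finite subsets of $I$ to $K$, with $\Theta(\emptyset)=0$, has a unique expansion $\Theta(\alpha)=\sum_{J\subset\alpha}c_J$. It has \emph{degree at most $d$} if its \emph{coefficients} $c_J$ vanish for $|J|>d$. Put $[n]=\{1,\ldots,n\}$ and $\alpha_J=\bigcup_{j\in J}\alpha_j$. If the degree is at most $d$, then for pairwise disjoint $\alpha_1,\ldots,\alpha_{d+1}$ we have
\begin{equation}\label{cube}
\sum_{J\subset[d+1]}(-1)^{|J|}\Theta(\alpha_J)=0.
\end{equation}

We write $\alpha<\beta$ if all points of $\alpha$ precede all points of $\beta$. A \emph{block system} of length $n$ is a tuple $\ba=(\alpha_1<\ldots<\alpha_n)$ of nonempty finite sets, and $\Theta[\ba]=(\Theta(\alpha_J))_{J\subset[n]}$.

A \emph{process} is a random function $\Theta$ of bounded degree such that the law of $\Theta[\ba]$ depends only on the length of $\ba$. We refer to this property as stationarity. The process is \emph{ergodic} if $\Theta[\ba]$ and $\Theta[\bb]$ are independent whenever $\ba$ lies entirely to the left of $\bb$. We let $\deg\Theta$ be the least $d\ge0$ such that $\Theta$ almost surely has degree at most $d$. By Kolmogorov's theorem a process can be realized on any interval, and we take $I=\Q$ unless another interval is named. Reversing the order of $\Q$ turns an ergodic process into an ergodic process.

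We abbreviate $\Theta(\{i\})$ and $\Theta(\{i,j\})$ to $\Theta(i)$ and $\Theta(i,j)$. All values of $\Theta$ at nonempty sets have the same law $\nu_\Theta$. The \emph{bias} of a $\T$-valued process $Q$ is
$$
b(Q)=\E\,\ee(Q(0)).
$$

The next lemma is a version of the theorem of Ryll-Nardzewski on contractable sequences, see \cite{Ka}.

\begin{Lemma}\label{dec}
Let $\Theta$ be a process on $I$, and let $\xi$ be a random variable such that the law of $(\xi,\Theta[\ba])$ depends only on the length of $\ba$. There is a random law $\bM$ of an ergodic process with the following properties.
\begin{itemize}
\item[(a)] For successive block systems $\ba^1<\ba^2<\ldots$ of the same length and continuous $g$, the averages $\frac1N\sum_{j\le N}g(\Theta[\ba^j])$ converge in $L^2$ to $\bM(g)$.
\item[(b)] The law of $(\xi,\Theta)$ is the mean of $\delta_\xi\otimes\bM$.
\end{itemize}
\end{Lemma}

\begin{proof}
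Let $g$ be real. The number $a=\E\,g(\Theta[\ba])g(\Theta[\bb])$ is the same for all $\ba<\bb$. Hence the averages along a sequence of block systems tending to the right end of $I$ converge in $L^2$. Their limit $\bM(g)$ satisfies $\E\,\bM(g)^2=a$ and $\E\,g(\Theta[\ba])\bM(g)=a$ for every $\ba$. It follows that the average over \emph{any} $N$ successive systems is within $\|g\|_\infty N^{-1/2}$ of $\bM(g)$. This gives~(a), and shows that the positive functionals $\bM$ almost surely form a stationary law.

Replacing each factor by an average over many successive systems, we get
$$
\E\,f(\xi)\prod_{j}g_j(\Theta[\ba^j])=\E\,f(\xi)\prod_j\bM(g_j)\qquad(\ba^1<\ldots<\ba^s)
$$
for bounded $f$. With $s=1$ this is~(b). The same formula shows that every term in the expansion of $\E(\bM(g\otimes g')-\bM(g)\bM(g'))^2$ is the expectation of $g\otimes g'\otimes g\otimes g'$ on successive systems. The terms cancel, so $\bM$ is almost surely ergodic.
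\end{proof}

We call the values of $\bM$ the \emph{components} of $\Theta$. By~(b), almost sure identities hold in almost every component. By~(a), if $\Theta=(\Theta',\Theta'')$ and $\Theta'$ is ergodic, then $\Theta'$ keeps its law in almost every component.

\begin{Lemma}\label{lin}
If $\Theta$ is ergodic and $\deg\Theta\le1$, then the variables $\Theta(i)$ are independent and Haar distributed on a closed subgroup of $K$.
\end{Lemma}

\begin{proof}
Since $\Theta(0,1)=\Theta(0)+\Theta(1)$, we have $\nu_\Theta*\nu_\Theta=\nu_\Theta$.
\end{proof}

If a finite set $y$ lies on one side of an interval $I$, we define the \emph{derivative}
$$
\partial_y\Theta(\alpha)=\Theta(y\cup\alpha)-\Theta(y)-\Theta(\alpha),\qquad\alpha\subset I,
$$
and we write $\partial_j$ for $\partial_{\{j\}}$. For any countable family of such sets $y$, the tuple $(\Theta,(\partial_y\Theta)_y)$ is a process on $I$, and Lemma~\ref{dec} applies to it with $\xi=(\Theta(y))_y$. The coefficient of $\partial_y\Theta$ at $J\ne\emptyset$ is $\sum_{\emptyset\ne y'\subset y}c_{y'\cup J}$. Hence
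\begin{equation}\label{lower}
\deg(m\,\partial_y\Theta)\le\max(\deg(m\Theta)-1,0)\qquad(m\ge1).
\end{equation}

\subsection{From operators to random polynomials}

Let $U_1,\ldots,U_r$ be as in Theorem~A. Let $X$ be the compact group of polynomials $\theta:H\to\T^r$ of degree at most $d$ with $\theta(0)=0$. The spectral theorem gives a projection-valued measure $E$ on $X$ with
$$
U_1(h)^{k_1}\cdots U_r(h)^{k_r}=\int_X\ee(k\cdot\theta(h))\,dE(\theta).
$$
Let $\sigma$ be a probability measure with the same null sets as $E$. On bounded sets, weak$^*$ convergence in $L^\infty(\sigma)$ corresponds to weak convergence of operators.

\begin{Prop}\label{transfer}
For $\sigma$-almost every $\theta$ there is an ergodic $\T^r$-valued process $\Theta_\theta$ of degree at most $d$, with law depending measurably on $\theta$, such that for all $n$ and all continuous $g$
\begin{equation}\label{iter}
\plim_{h_1}\cdots\plim_{h_n}g\big((\theta(h_J))_{J\subset[n]}\big)=\E\,g\big((\Theta_\theta(J))_{J\subset[n]}\big),
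\end{equation}
the limits being taken in the weak$^*$ topology of $L^\infty(\sigma)$.
\end{Prop}

\begin{proof}
The left side is a positive unital linear map from continuous functions to $L^\infty(\sigma)$, so it is given by a measurable family of probability measures. These laws are stationary by \eqref{idem}, and they have degree at most $d$ because $\theta$ does. Suppose that $g$ depends on the first $n$ variables and $g'$ on the next $n'$. Multiplication by a fixed function is weak$^*$ continuous, so taking first the inner $n'$ limits and then the outer $n$ shows that the limit of $gg'$ is the product of the limits. This is ergodicity. Countably many functions $g,g'$ suffice to test all these conditions.
\end{proof}

\section{The decomposition theorem}\label{s2}

By Proposition~\ref{transfer}, our task is to show that $\nu_\Theta$ is arithmetic for every ergodic $\T^r$-valued process $\Theta$.

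\subsection{Pairwise independence}

Let $\Theta$ be a process and $g\in L^2(\nu_\Theta)$. For real $g$ the variables $g(\Theta(0,j))$, $j\ge1$, have constant covariances. Hence, for every $g$,
$$
Sg=\lim_{N\to\infty}\frac1N\sum_{j=1}^Ng(\Theta(0,j))
$$
exists in $L^2$. The map $S$ is a linear contraction that preserves means. For a $\T$-valued process $Q$ let $\omega(Q)$ denote this limit for $g=\ee$. Then
\begin{equation}\label{omega}
\omega(Q)=\ee(Q(0))\,W(Q),
\end{equation}
where $W(Q)$ can be written in two ways:
\begin{align}
W(Q)&=\lim_N\frac1N\sum_{j\le N}\ee\big((Q+\partial_0Q)(j)\big)\label{W1}\\
&=\lim_N\frac1N\sum_{j\le N}\ee\big(Q(j)+\partial_jQ(0)\big).\label{W2}
\end{align}

\begin{Lemma}\label{const}
If $\Theta$ is ergodic, then $Sg$ is constant for every $g\in L^2(\nu_\Theta)$.
\end{Lemma}

\begin{proof}
We argue by induction on $d=\deg\Theta$, for all groups $K$ at once. The case $d=0$ is trivial. Characters span a dense subspace of $L^2(\nu_\Theta)$, so it suffices to show that $\omega(Q)$ is constant for an ergodic $\T$-valued process $Q$ of degree at most $d$.

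Call an ergodic $\T^2$-valued process \emph{admissible} if its first coordinate has the law of $Q$ and its second coordinate $R$ has degree at most $d-1$. Let $M$ be the supremum of $|b(Q+R)|$ over all admissible pairs $(Q,R)$.

Fix an admissible pair and put $Q^*=Q+R$. Almost every component of the process $(Q,R+\partial_0Q^*)$ on $(0,\infty)$ is admissible. By \eqref{W1} and Lemma~\ref{dec}(a), $W(Q^*)$ is the bias of the sum of the two coordinates in that component. Therefore
\begin{equation}\label{sup}
|\omega(Q^*)|\le M\quad\text{almost surely}.
\end{equation}
If $M=0$, we take $R=0$ and obtain $\omega(Q)=0$.

Assume $M>0$ and choose the pair so that $b^*=b(Q^*)$ satisfies $|b^*|\ge(1-\vep)M$. The mean of $\omega(Q^*)$ is $b^*$, so \eqref{sup} gives $\|\omega(Q^*)-b^*\|_2^2\le2\vep M^2$. By \eqref{omega},
$$
\Big\|\ee(-Q(0))-\frac{\ee(R(0))W(Q^*)}{b^*}\Big\|_2\le\eta:=\frac{\sqrt{2\vep}}{1-\vep}.
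$$
On the interval $(-1,1)$ consider the process $\Lambda=(R,\partial_1Q^*,\partial_2Q^*,\ldots)$, which has degree at most $d-1$. By \eqref{W2}, the variable $\ee(R(0))W(Q^*)$ is a bounded measurable function of $\Lambda(0)$ and $\xi=(Q^*(j))_{j\ge1}$.

Apply Lemma~\ref{dec}(b) to $(Q,\Lambda)$ and $\xi$. We obtain an ergodic process $(Q,\Lambda)$, with the law of $Q$ unchanged and $\deg\Lambda\le d-1$, and a bounded function $g$ such that $\|\ee(Q(0))-g(\Lambda(0))\|_2\le\eta$. By the induction hypothesis the limit $Sg$ for $\Lambda$ is constant. Since $S$ is a contraction, $\omega(Q)$ is within $\eta$ of a constant in $L^2$. The variance of $\omega(Q)$ depends only on the law of $Q$, so letting $\vep\to0$ finishes the proof.
\end{proof}

\begin{Prop}\label{pair}
The values of an ergodic process at two distinct nonempty sets are independent.
\end{Prop}

\begin{proof}
Let $Q$ be a character of the process. We first show that for finite, possibly empty, sets $y<\{t\}<\{t'\}<x$,
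\begin{equation}\label{cov}
\E\,\ee\big(Q(y\cup\{t\}\cup x)-Q(y\cup\{t'\}\cup x)\big)=|b(Q)|^2.
\end{equation}
If $x=y=\emptyset$, this is ergodicity. If only $x$ is empty, the left side is $\|\omega(Q)\|_2^2$ by stationarity, and Lemma~\ref{const} applies. Reversing the order gives \eqref{cov} when $y$ is empty, for every ergodic process. In general, apply this last case in each component of $Q+\partial_yQ$, taken on the interval to the right of $y$. It shows that the left side of \eqref{cov} does not change when $x$ is replaced by $\emptyset$. So \eqref{cov} holds in all cases.

Now let $\alpha\ne\beta$ be nonempty, say with $t\in\alpha\setminus\beta$. Choose $t_1<\ldots<t_N$ in an interval around $t$ that contains no other point of $\alpha\cup\beta$, and let $\alpha_j$ be $\alpha$ with $t$ replaced by $t_j$. Each pair $(\Theta(\alpha_j),\Theta(\beta))$ has the law of $(\Theta(\alpha),\Theta(\beta))$. By \eqref{cov} the variables $\ee(Q(\alpha_j))$ are uncorrelated, so their average is within $N^{-1/2}$ of $b(Q)$ in $L^2$. Hence $\E\,\ee(Q(\alpha))g(\Theta(\beta))=b(Q)\,\E\,g(\Theta(\beta))$ for every bounded $g$.
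\end{proof}

\subsection{Leading coefficients}

Let $Q$ be an ergodic $\T$-valued process of degree at most $d$, where $d\ge1$, with coefficients $c_J$. Let $J$ range over a countable family of $(d-1)$-element sets lying to the right of an interval $I$. Then $\alpha\mapsto(\sum_{i\in\alpha}c_{\{i\}\cup J})_J$ is a process of degree at most one on $I$, because $\sum_{i\in\alpha}c_{\{i\}\cup J}=\sum_{J'\subset J}(-1)^{|J\setminus J'|}(Q(\alpha\cup J')-Q(J'))$. By Lemma~\ref{lin},
\begin{equation}\label{haar}
\begin{array}{l}
\text{in each component the vectors $(c_{\{i\}\cup J})_J$, $i\in I$, are independent}\\
\text{and Haar distributed on a closed subgroup $\Gamma$.}
\end{array}
\end{equation}

\begin{Lemma}\label{top}
Let $Q$ and $d$ be as above.
\begin{itemize}
\item[(a)] Let $I_1<\ldots<I_d$ be bounded open intervals and $m\ge1$. If with positive probability $mc_J=0$ for all $J\in I_1\times\ldots\times I_d$, then $\deg(mQ)\le d-1$.
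\item[(b)] If $Q\ne0$, then $|b(Q)|\le1-8^{-d}$.
\item[(c)] If $b(Q)\ne0$, then $\deg(mQ)\le d-1$ for some $m\ge1$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) The probability of the event is the limit of the corresponding probabilities for finite boxes, so it does not depend on the intervals. Hence enlarging or shrinking one interval changes the event only by a null set. By such steps we can move $I_d$, then $I_{d-1}$, and so on, to the right of all the original intervals. By ergodicity the event is then independent of itself, so it has probability one.

(b) We may assume that $\deg Q=d$. Put $c=c_{[d]}$. By (a), if $F_1<\ldots<F_d$ are large finite sets, then with probability close to one some $c_J$ with $J\in F_1\times\ldots\times F_d$ is nonzero. In that case, for independent uniformly random subsets $\alpha_i\subset F_i$, the multilinear expression $\sum_{J\in\alpha_1\times\ldots\times\alpha_d}c_J$ is nonzero with probability at least $2^{-d}$. For fixed nonempty $\alpha_i$ this expression equals $\sum_{J\subset[d]}(-1)^{d-|J|}Q(\alpha_J)$, so it has the law of $c$. Thus $\PP(c\ne0)\ge2^{-d}$. By \eqref{haar}, applied to the single set $J=\{2,\ldots,d\}$,
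$$
\E\,\ee(c)=\PP(\Gamma=\{0\})\le\PP(c=0)\le1-2^{-d}.
$$
On the other hand, $c=\sum_{J\subset[d]}(-1)^{d-|J|}Q(\{0\}\cup J)$, and the signs sum to zero. For a suitable $z$ with $|z|=1$ we have $\|\ee(Q(0))-z\|_2^2=2-2|b(Q)|$. The triangle inequality gives
$$
2^{1-d}\le\|\ee(c)-1\|_2^2\le4^d\,(2-2|b(Q)|).
$$

(c) We use induction on $d$. For $d=1$, Lemma~\ref{lin} gives $Q=0$. Let $d\ge2$. By Proposition~\ref{pair},
$$
0\ne|b(Q)|^2=\E\,\ee(Q(0,1)-Q(1))=\E\,\ee\big(Q(0)+\partial_0Q(1)\big).
$$
By Lemma~\ref{dec}(b), the components of $\partial_0Q$ on $(0,\infty)$ have nonzero bias with positive probability. By the induction hypothesis there is $m$ such that, with positive probability, $mc_{\{0\}\cup J}=0$ for all $(d-1)$-element sets $J\subset(1,\infty)$.

Apply \eqref{haar} to $mQ$, to these sets $J$ and to $I=(-1,1)$. Haar measure has an atom only on a finite group, so $\Gamma$ is finite with positive probability. Hence for some $m'$, with positive probability, $m'mc_{\{i\}\cup J}=0$ for all $i\in I$ and all these $J$. Now use~(a).
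\end{proof}

\subsection{Torsion and the independence of primes}

For an ergodic process $\Theta$ let $\cg(\Theta)$ be the countable group of processes $\chi\circ\Theta$, where $\chi:K\to\T$ is a character. We identify processes that agree almost surely. For $Q,R\in\cg(\Theta)$ write
$$
R\prec Q\quad\text{if}\quad\deg(mR)\le\max(\deg(mQ)-1,0)\ \text{ for all }m\ge1.
$$
For fixed $Q$ these $R$ form a subgroup. We call $\Theta$ \emph{closed} if, whenever $Q\in\cg(\Theta)$ and $b(Q)\ne0$, the variable $Q(0)$ is a measurable function of $(R(0))_{R\prec Q}$.

\begin{Lemma}\label{closed}
Every ergodic process is a coordinate of a closed ergodic process of the same degree.
\end{Lemma}

\begin{proof}
Let $Q\in\cg(\Theta)$ have nonzero bias. By Lemma~\ref{const}, $\omega(Q)=b(Q)$, so $\ee(-Q(0))=W(Q)/b(Q)$. By \eqref{W2} this is a function of $\xi=(\Theta(j))_{j\ge1}$ and $(\partial_jQ(0))_{j\ge1}$. Take a typical value of $\xi$ and a typical component of the process $(\Theta,\partial_1\Theta,\partial_2\Theta,\ldots)$ on $(-1,1)$. We get an ergodic process in which $\Theta$ keeps its law and, for all these $Q$ simultaneously, $Q(0)$ is a function of $(\partial_jQ(0))_j$. Moreover $\partial_jQ\prec Q$ by \eqref{lower}. Repeat the construction countably many times and take the inverse limit. Every character of the limit comes from a finite stage, so the limit is closed.
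\end{proof}

\begin{Prop}\label{torsion}
If $Q$ is an ergodic $\T$-valued process with $b(Q)\ne0$, then $mQ=0$ for some $m\ge1$.
\end{Prop}

\begin{proof}
By Lemma~\ref{closed} we may work in $\cg(\Theta)$ with $\Theta$ closed. Suppose that this group has elements of infinite order and nonzero bias. Let $Q$ be one of least degree $d$. By Lemma~\ref{top}(c), $\deg(mQ)<d$ for some $m\ge1$.

The variable $\ee(mQ(0))$ lies in the closed linear span of the variables $\ee(R(0))$, $R\prec Q$. Hence $b(mQ-R)\ne0$ for some $R\prec Q$. Since $\deg(mQ-R)<d$, the element $mQ-R$ has finite order.

Let $d_0=\min_{k\ge1}\deg(kQ)$. Then $d_0\ge1$, because $Q$ has infinite order. Choose $k\ge1$ with $\deg(kQ)=d_0$ and $k(mQ-R)=0$. Then $\deg(kR)=\deg(kmQ)=d_0$. But $R\prec Q$ gives $\deg(kR)\le d_0-1$, a contradiction.
\end{proof}

\begin{Prop}\label{primes}
Let $\Theta$ be ergodic and let $\ell$ be a prime. The family of variables $Q(0)$, where $Q\in\cg(\Theta)$ has order a power of $\ell$, is independent of the family of variables $Q'(0)$, where $Q'\in\cg(\Theta)$ has finite order prime to $\ell$.
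\end{Prop}

\begin{proof}
We may assume that $\Theta$ is closed. Let $\ca_i$ be the $\sigma$-algebra generated by the members of the first family with $\deg Q\le i$. Let $\cb_j$ be generated by the members of the second with $\deg Q'\le j$. We prove that $\ca_i$ and $\cb_j$ are independent by induction on $i+j$. This is trivial if $i=0$ or $j=0$. Otherwise it suffices to show that
\begin{equation}\label{prod}
b(Q+Q')=b(Q)b(Q')
\end{equation}
for $Q,Q'$ as above with $\deg Q\le i$ and $\deg Q'\le j$. If $Q(0)$ is $\ca_{i-1}$-measurable, \eqref{prod} follows from the induction hypothesis. If $b(Q)=b(Q+Q')=0$, it is trivial. So we need only show that $Q(0)$ is $\ca_{i-1}$-measurable when $b(Q)\ne0$ or $b(Q+Q')\ne0$.

In the first case this is closedness, since every $R\prec Q$ has $\ell$-power order and degree at most $i-1$.

In the second case let $N$ be the order of $Q+Q'$. Choose positive integers $m,m'$ with $m(Q+Q')=Q$ and $m'(Q+Q')=Q'$, so that $m+m'\equiv1\pmod N$. If $R\prec Q+Q'$, then $NR=0$ and $R=mR+m'R$. Here $mR\prec Q$ and $m'R\prec Q'$, so $R(0)$ is measurable with respect to $\ca_{i-1}\vee\cb_{j-1}$. By closedness the same is true of $(Q+Q')(0)$, and hence of its multiple $Q(0)$. By the induction hypothesis $\cb_{j-1}$ is independent of $\ca_i$. Therefore
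$$
\ee(Q(0))=\E\big[\ee(Q(0))\mid\ca_{i-1}\vee\cb_{j-1}\big]=\E\big[\ee(Q(0))\mid\ca_{i-1}\big].\qedhere
$$
\end{proof}

\subsection{Rationality}

We now quote the regularity lemma for $\T$-valued polynomials on vector spaces over $\F_\ell$. The form below combines the polynomial regularity lemma and the lemma on the size of atoms in \cite{BFHHL}, both of which rest on \cite{TZ}.

\begin{Th}\label{reg}
Fix a prime $\ell$, integers $D,s\ge1$ and a function $\vep:\N\to(0,1)$. There is a constant $C$ with the following property. For every $N$ and every polynomial $P:\F_\ell^N\to\T^s$ of degree at most $D$ with $P(0)=0$, there are a finite abelian $\ell$-group $K$ with $|K|\le C$ and a map $\pi:\F_\ell^N\to K$ such that $P$ is a function of $\pi$ and the distribution of $\pi$ is within $\vep(|K|)$ of $\lambda_K$ in total variation.
\end{Th}

\begin{Prop}\label{rat}
Let $\Theta$ be an ergodic process with values in $G=(\ell^{-a}\Z/\Z)^s$. Then $\nu_\Theta=\Phi_*\lambda_{\F_\ell^n}$ for some $n$ and some polynomial $\Phi:\F_\ell^n\to G$ with $\Phi(0)=0$.
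\end{Prop}

\begin{proof}
Let $d=\deg\Theta$ and $\nu=\nu_\Theta$. For $y\in\F_\ell^N$ put
$$
P_N(y)=\Theta(\{j\in[N]:y_j\ne0\})=\sum_{J\subset[N],\ |J|\le d}c_J\prod_{j\in J}\mathbf 1_{y_j\ne0}.
$$
Each summand is a $G$-valued function of at most $d$ coordinates. So $P_N$ is a random polynomial with $P_N(0)=0$, of degree at most some $D$ that depends only on $\ell,a,d$. The supports of two independent uniform elements of $\F_\ell^N$ are distinct and nonempty with probability tending to one. By Proposition~\ref{pair} and Chebyshev's inequality, the distribution of $P_N$ on $\F_\ell^N$ converges in probability to $\nu$. Thus $\nu$ is a limit of distributions of deterministic $G$-valued polynomials $P$ of degree at most $D$ with $P(0)=0$.

For a power $k$ of $\ell$, let $\mathcal R_k$ be the finite set of probability measures on $G$ whose masses are multiples of $1/k$. Suppose that $\nu$ lies in no $\mathcal R_k$. Apply Theorem~\ref{reg} with $\vep(k)=\frac12\operatorname{dist}(\nu,\mathcal R_k)$ for these $k$. The distribution of each $P$ is within $\vep(k)$ of $\mathcal R_k$ for some $k\le C$. It is therefore at distance at least $\min_{k\le C}\vep(k)>0$ from $\nu$, a contradiction. So $\nu\in\mathcal R_{\ell^n}$ for some $n$.

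Next we show that $\nu(\{0\})>0$. By the finite unions theorem \cite{GRS}, if $N$ is large, then for every realization of $\Theta$ there are disjoint nonempty $\alpha_1,\ldots,\alpha_{d+1}\subset[N]$ such that $\Theta$ takes one value $t$ on all their nonempty unions. By \eqref{cube}, $t=0$. Hence $\nu(\{0\})\ge2^{-N}$.

It follows that $\nu$ is the distribution of some map $\Phi:\F_\ell^n\to G$ with $\Phi(0)=0$. Every such map is a polynomial.
\end{proof}

\subsection{Proof of Theorem~A}

Let $\Theta$ be an ergodic $\T^r$-valued process. The vectors $k\in\Z^r$ for which $k\cdot\Theta$ has finite order form a subgroup with torsion-free quotient. After an automorphism of $\T^r$, which preserves the class of arithmetic measures, we may assume that this subgroup is $\Z^s\times\{0\}$. Then $\Theta=(\Theta',\Theta'')$, where $\Theta'$ takes values in a finite subgroup of $\T^s$. By Proposition~\ref{torsion}, $\widehat\nu_\Theta(k)=0$ for $k\notin\Z^s\times\{0\}$. Hence $\nu_\Theta=\nu_{\Theta'}\otimes\lambda_{\T^{r-s}}$.

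Write $\Theta'=\sum_\ell\Theta_\ell$, a finite sum of primary components. By Proposition~\ref{primes} the variables $\Theta_\ell(0)$ are independent. By Proposition~\ref{rat} the law of $\Theta_\ell(0)$ is the distribution of a polynomial $\Phi_\ell$ on some $\F_\ell^{n_\ell}$ with $\Phi_\ell(0)=0$. So $\nu_{\Theta'}$ is the distribution of $\sum_\ell\Phi_\ell$ on $\prod_\ell\F_\ell^{n_\ell}$, and $\nu_\Theta$ is arithmetic.

Apply this to the processes $\Theta_\theta$ of Proposition~\ref{transfer}. The sets $X_\nu=\{\theta:\nu_{\Theta_\theta}=\nu\}$, with $\nu$ arithmetic, form a countable measurable partition of $X$ up to a null set. Put $\ch_\nu=E(X_\nu)\ch$. The formula for the limits is \eqref{iter} with $n=1$. The decomposition is unique, because $\ch_\nu$ must be the joint eigenspace of the limit operators for the eigenvalues $(\widehat\nu(k))_k$. The last assertion is Lemma~\ref{top}(b). \qed

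\section{Classification of the limits and of the groups}\label{s3}

\subsection{Every arithmetic measure occurs (proof of Theorem~C)}\label{real}

Let $\nu$ be as in \eqref{arith}. Let $(z_i,t_i)$, $i\ge1$, be independent Haar distributed elements of $K\times S$, and let $\Omega$ be the probability space that they generate. For $h\in\Z^{(\N)}$ put
$$
\theta(h)=\Phi\Big(\sum_ih_iz_i\Big)+\sum_ih_it_i,
$$
and let $U_j(h)$ be multiplication by $\ee(\theta_j(h))$ on $L^2(\Omega)$. If $h$ is the indicator of a nonempty set $J$, then $\theta(h)$ has law $\nu$ and is independent of all $(z_i,t_i)$ with $i<\min J$. So along an idempotent attached to the standard basis, $\ee(k\cdot\theta(h))$ tends weakly$^*$ to the constant $\widehat\nu(k)$. This proves the first assertion, and shows that all the Gauss sums occur in degree two.

Conversely, let $Q$ be ergodic with $\deg Q\le2$ and $b(Q)\ne0$. By Proposition~\ref{torsion}, $Q$ takes finitely many values. By Lemmas~\ref{closed} and~\ref{lin} we may write $Q(\alpha)=\Phi(L(\alpha))$. Here $L$ is a process of degree at most one whose values $L(i)$ are independent and Haar distributed on a compact group $\Gamma$, and $\Phi$ is measurable. By \eqref{cube}, for almost all $x,y,z\in\Gamma$,
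$$
\Phi(x)=\Phi(x+y)+\Phi(x+z)+\Phi(y+z)-\Phi(x+y+z)-\Phi(y)-\Phi(z).
$$
Apply $\ee$ to the right side and integrate over $y$ and $z$. The result is continuous in $x$, since translation is continuous on $L^2(\Gamma)$. So we may assume that $\Phi$ is continuous, and then the identity holds everywhere. It gives $\Phi(0)=0$ and $\deg\Phi\le2$. A continuous function with finitely many values factors through a finite quotient of $\Gamma$. Hence $b(Q)$ is one of the stated Gauss sums. \qed

\subsection{The groups with a projection theorem (proof of Theorem~D)}\label{groups}

(i)$\Rightarrow$(ii). The limit $\Pi$ of the Koopman operators is a projection that fixes the constants. So $\langle\Pi\mathbf 1_A,\mathbf 1_A\rangle\ge\mu(A)^2$ for every idempotent.

\medskip

(ii)$\Rightarrow$(iii). Suppose first that $H/\ell H$ is infinite. Then there are a homomorphism $\pi:H\to\F_\ell^{(\N)}$ and elements $h_i\in H$ that $\pi$ maps to the standard basis. Let $z_i$ be independent uniform elements of $\F_{\ell^2}$, let $\mathcal N$ be the norm to $\F_\ell$, and put
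$$
\theta(h)=\frac1\ell\,\mathcal N\Big(\sum_i\pi(h)_iz_i\Big)\in\T.
$$
Suppose next that $H$ has infinite torsion-free rank. Choose linearly independent $h_i\in H$. Since $\Q^{(\N)}$ is divisible, some homomorphism $\pi:H\to\Q^{(\N)}$ maps them to the standard basis. Use the same formula with $\ell=2$, with $z_i$ uniform in $\{0,1\}^2$, and with $\mathcal N(u,v)=u^2+uv+v^2$ on $\Q^2$. On integer points this form reduces modulo $2$ to the norm of $\F_4$.

In both cases multiplication by $\ee(\theta(h))$ is a quadratic unitary action $U$. The norm takes each nonzero value $\ell+1$ times, so the mean of $\ee(\mathcal N/\ell)$ over $\F_{\ell^2}$ is $-1/\ell$. As in Section~\ref{real}, $\plim_hU(h)=-\frac1\ell Id$ for an idempotent attached to $(h_i)$.

Let $T$ be the Gaussian action induced by $U$ on the underlying real Hilbert space. Let $Z$ be a standard Gaussian variable of the first chaos, and put $A=\{Z>0\}$. Then
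$$
\plim_h\mu(A\cap T_h^{-1}A)=\frac14-\frac1{2\pi}\arcsin\frac1\ell<\mu(A)^2,
$$
so (ii) fails.

\medskip

(iii)$\Rightarrow$(i). Let $U$ have degree at most $d$. Let $\mathcal M$ be the group of maps on $H$ generated by the derivatives
$$
V_h(x)=U(x+h)U(x)^{-1}U(h)^{-1},\qquad h\in H.
$$
Its elements are polynomial unitary actions. We need two properties of $\mathcal M$.

First, $V_h(x)$ is the value of the linear extension of $U$ at $([h]-[0])([x]-[0])$. So $\mathcal M$ is a quotient of $\fa/\fa^d$, and it has finite torsion-free rank $s$.

Second, if $V\in\mathcal M$ has finite order $k$, then $\plim_xV(x)=Id$. Indeed, for $N=k\cdot d!$ the binomial coefficients $\binom Nj$, $1\le j\le d$, are divisible by $k$. Newton's formula then gives $V(Nx)=Id$ for all $x$. By (iii) the subgroup $NH$ has finite index, so it belongs to $p$.

We use the notation of Proposition~\ref{transfer} with $r=1$, and write $Q=\Theta_\theta$. The limit of $U$ is the function $\theta\mapsto b(Q)$. Suppose that $b(Q)\notin\{0,1\}$ on a set of positive measure. Restricting $\sigma$ to a subset and normalizing, we may assume by Proposition~\ref{torsion} that $mQ=0$ and $\deg Q=d'$ almost everywhere, for fixed $m$ and $d'$. By Lemma~\ref{lin}, $d'\ge2$.

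For $V\in\mathcal M$ regard $\plim_xV(x)$ as an element of $L^\infty(\sigma)$, and let $Y(V)$ be the set on which it equals $1$. On $Y(V)$ the convergence holds in measure, so $Y(V)\cap Y(V')\subset Y(V^aV'^{\,a'})$ for all integers $a,a'$. Off $Y(V)$ the limit has modulus at most $1-8^{-d}$, by Theorem~A. Since $m\,\partial_1Q(2)=0$, formula \eqref{iter} therefore gives
\begin{equation}\label{Y}
\plim_h\sigma\big(Y(V_h^m)\big)=1.
\end{equation}

For any $h_1,\ldots,h_{s+1}\in H$ there is an integer vector $(N_i)$ with greatest common divisor $1$ such that $\prod_iV_{h_i}^{N_i}$ has finite order. Let $n_i\in\{0,\ldots,m-1\}$ be the residue of $N_i$. By the second property of $\mathcal M$, up to a null set,
$$
Y\Big(\prod_iV_{h_i}^{n_i}\Big)\supset\bigcap_iY(V_{h_i}^m).
$$
There are finitely many vectors $(n_i)$, so along the iterated limit in $h_1,\ldots,h_{s+1}$ we may take it to be constant. It satisfies $\gcd(n_1,\ldots,n_{s+1},m)=1$. From \eqref{Y} and \eqref{iter} we obtain $\sum_in_i\,\partial_iQ(s+2)=0$ almost surely, for almost every $\theta$.

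By stationarity, $\sum_in_i\,\partial_iQ$ vanishes on all finite sets to the right of $s+1$. Its coefficient at a set $J$ of size $d'-1\ge1$ gives $\sum_in_ic_{\{i\}\cup J}=0$. By \eqref{haar}, in each component the variables $c_{\{i\}\cup J}$ are independent and uniform on a subgroup $\Gamma$ of $m^{-1}\Z/\Z$. By the condition on the greatest common divisor, their combination is also uniform on $\Gamma$. Hence $\Gamma=\{0\}$ and $\deg Q<d'$, a contradiction. \qed

\subsection{Fields and Gaussian systems}

\begin{proof}[Proof of Corollary~E]
The additive group of a number field satisfies condition~(iii) of Theorem~D, and $x\mapsto T_{x^2}$ is a polynomial action.

Any other infinite field $F$ has infinite dimension over its prime field $F_0$. We choose $h_1,h_2,\ldots\in F$ so that the products $h_ih_j$, $i\le j$, are linearly independent over $F_0$. If $F$ contains a transcendental element $t$, take $h_i=t^{3^i}$. Otherwise use the primitive element theorem to take $h_i$ of degree at least $3$ over $F_0(h_1,\ldots,h_{i-1})$.

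Let $\ell$, $z_i$ and $\mathcal N$ be as in Section~\ref{groups}, using the first construction in characteristic $\ell$ and the second in characteristic zero. Define a random $F_0$-linear map $L:F\to F_0$ by
$$
L(h_i^2)=\mathcal N(z_i),\qquad L(2h_ih_j)=\mathcal N(z_i+z_j)-\mathcal N(z_i)-\mathcal N(z_j)\quad(i<j),
$$
and by $L=0$ on a fixed complement of the span of these products. Multiplication by $\ee(L(x)/\ell)$ is a unitary representation of $(F,+)$, and $L(h_J^2)=\mathcal N(\sum_{j\in J}z_j)$. So its limit along $x^2$, for an idempotent attached to $(h_i)$, is $-\frac1\ell Id$. The associated Gaussian action gives a counterexample as before.
\end{proof}

\begin{proof}[Proof of Corollary~F]
Let $\Pi$ be the limit of the orthogonal action on the first chaos, and put $\rho=1-8^{-d}$. By Theorem~A applied to the complexification, the first chaos is an orthogonal sum of two $\Pi$-invariant subspaces, with $\Pi=Id$ on the first and $\|\Pi\|\le\rho$ on the second. The Gaussian space is the corresponding product. Approximating $\mathbf 1_A$ by continuous cylinder functions, we see that
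$$
\plim_h\mu(A\cap T_h^{-1}A)=\PP\big((Z,Y)\in A,\ (Z,Y')\in A\big).
$$
Here $Z,Y,Y'$ are standard Gaussian, $Z$ is independent of $(Y,Y')$, and the pair $(Y,Y')$ is jointly Gaussian with cross-covariance of norm at most $\rho$.

For such a pair, Borell's reverse hypercontractive inequality \cite{Bo} gives
$$
\PP(Y\in B,\ Y'\in B')\ge\big(\PP(Y\in B)\,\PP(Y'\in B')\big)^{1/(1-\rho)}.
$$
In finite dimensions this follows from the one-dimensional inequality by the singular value decomposition and tensorization, and the general case follows by approximation. Apply it to the section of $A$ above each value of $Z$, and integrate using Jensen's inequality. The result is the lower bound $\mu(A)^{2/(1-\rho)}$.
\end{proof}

\noindent{\bf Open problem.} For $d\ge3$, can the polynomial $\Phi$ in Theorem~A always be chosen of degree at most $d$? The passage to $\F_\ell^N$ in Proposition~\ref{rat} does not preserve the degree.

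\end{document}
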